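\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Length and eigenvalue equivalence by parity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leininger, McReynolds, Neumann and Reid showed that a finite volume
hyperbolic manifold has pairs of finite covers with unbounded volume
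ratio and the same set of Laplace eigenvalues, and likewise pairs with
the same set of primitive lengths. We give a short proof of both results
which is the same in every dimension and does not use strong
approximation. The covers come from one observation: if an odd number of
elements of $\F_2$ add up to zero, then one of them is zero.
\end{abstract}

\section{Introduction}

Let $M$ be a connected Riemannian manifold with Laplacian $\Delta$. Its
\textbf{eigenvalue set} $E(M)$ is the set of $\lambda$ for which
$\Delta u=\lambda u$ has a nonzero smooth square integrable solution. A
closed geodesic is \textbf{primitive} if it is not an iterate of a
shorter one, and the lengths of such geodesics form the
\textbf{primitive length set} $L_p(M)$. Their positive integer multiples
form the \textbf{length set} $L(M)$. None of these sets records
multiplicities.

For closed $M$, the eigenvalues with their multiplicities determine the
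volume, by Weyl's law. Leininger, McReynolds, Neumann and Reid
\cite[Theorems 1.1 and 1.2]{LMNR} showed that this fails badly without
the multiplicities. The purpose of this paper is to give a simpler proof
of their two theorems, in the following form. Covers are always connected
and carry the lifted metric.

\begin{thm}\label{T:E}
Let $M$ be a finite volume hyperbolic $m$--manifold, $m\ge2$. For every
$n\ge1$ there are finite covers $M_n\to N_n\to M$ such that
\begin{itemize}
\item[(a)] $E(M_n)=E(N_n)$ for every Riemannian metric on $M$,
\item[(b)] $M_n\to N_n$ has degree $2^n$, so $\vol(M_n)/\vol(N_n)=2^n$.
\end{itemize}
\end{thm}

\begin{thm}\label{T:L}
Let $M$ be a finite volume hyperbolic $m$--manifold, $m\ge2$. For every
$n\ge1$ there are finite covers $M_n\to N_n\to M$ such that
\begin{itemize}
\item[(a)] $L_p(M_n)=L_p(N_n)$, and hence $L(M_n)=L(N_n)$, for every
Riemannian metric on $M$,
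\item[(b)] $M_n\to N_n$ has degree $2^n$, so $\vol(M_n)/\vol(N_n)=2^n$.
\end{itemize}
\end{thm}

The only earlier proof we know is that of \cite{LMNR}; see \cite{Mc,LL}
for later accounts. It adapts Sunada's method \cite{Su} and obtains a
large volume ratio from one large prime $p$. This calls for a
classification of the adjoint orbits of vectors, lines and planes in
$\mathfrak{sl}(2;\F_p)$. It also calls for specific groups, such as
$\PSL(2;\Z/p^2\Z)$, inside finite quotients of $\pi_1(M)$. These are found
with the strong approximation theorem of Weisfeiler and Nori, the
Chebotarev density theorem and exceptional isomorphisms of orthogonal
groups, with separate arguments for $m=2$, $m=3$ and $m>3$.

Our starting point is the small example $\Alt(4)$ of
\cite[\S~2.3]{LMNR}, which has volume ratio $2$ and fails for primitive
lengths. Direct powers make the ratio large, and a diagonal embedding
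repairs the primitive lengths. Moreover the example works for a reason of
parity alone, and by a theorem of Frobenius a group that works equally
well occurs in every finite group without a normal $2$--complement. So
we never have to identify the finite quotients of $\pi_1(M)$. It is enough
to know that certain of them have even order and are nearly independent.
The outside results needed are Dirichlet's theorem on primes, Borel's
density theorem and textbook algebra.

Several ideas are borrowed. The criteria in \S~\ref{S:len} and
\S~\ref{S:eig} are versions of \cite[Theorems 2.3 and 2.6]{LMNR}; we prove
both, the first by a shorter argument. The parity observation is familiar
from work on cyclically covering subspaces \cite{CER,AGJ}.
Lemma~\ref{L:even} combines Mal'cev's method of reduction with the
modular form of Burnside's theorem on real characters of groups of odd
order. The choice of primes in Lemma~\ref{L:primes} imitates Minkowski's
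way of bounding finite subgroups of $\GL(d;\Q)$ (see \cite{Se1}). A much
deeper independence theorem, for $\ell$--adic representations, is in
\cite{Se2}.

The proof is complete at the end of \S~\ref{S:quot}. The last two
sections extend it to other manifolds and discuss covers having both
properties at once.

\section{Equivalence of covers}

In this section $X$ is a connected Riemannian manifold and
$\rho\colon\pi_1(X)\to G$ is a surjection onto a finite group. For $H<G$
let $X_H$ be the cover corresponding to $\rho^{-1}(H)$. Thus $G$ acts by
isometries on $X_1$, with $X_H=H\backslash X_1$, and for $K<H$ the cover
$X_K\to X_H$ has degree $[H:K]$.

\subsection{Primitive lengths}\label{S:len}

\begin{prop}\label{P:L}
Let $K<H<G$, where $H$ is an elementary abelian $2$--group containing no
nontrivial normal subgroup of $G$. If every element of $H$ is conjugate
in $G$ to an element of $K$, then $L_p(X_K)=L_p(X_H)$.
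\end{prop}

\begin{proof}
View primitive closed geodesics as periodic orbits of the geodesic flow.
Each one in $X_H$ covers one in $X$, say $\gamma$. Those covering $\gamma$
correspond to the cycles of $g=\rho([\gamma])$ on the fibre $G/H$, and a
cycle of length $j$ gives a geodesic $j$ times as long as $\gamma$. So it
suffices to show that each $g\in G$ has the same set of cycle lengths on
$G/H$ as on $G/K$.

Let $g$ have order $k$. The stabilizer in $\gen g$ of a point of $G/H$ is
cyclic and conjugate into $H$, so it has order $1$ or $2$. If $k$ is odd,
all cycles therefore have length $k$. If $k$ is even, put $t=g^{k/2}$.
Points moved by $t$ lie in cycles of length $k$, and they exist because
$G$ acts faithfully on $G/H$. Points fixed by $t$ lie in cycles of length
$k/2$, and they exist exactly when $t$ is conjugate into $H$. The same
description holds for $G/K$, and $t$ is conjugate into $H$ if and only if
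it is conjugate into $K$.
\end{proof}

\subsection{Eigenvalues}\label{S:eig}

Following \cite{BHHK}, call $H$ \textbf{rich} in $G$ if every nonzero
complex representation of $G$ has a nonzero $H$--fixed vector. Conjugates
and subgroups of rich subgroups are rich.

\begin{prop}\label{P:E}
If $H$ is rich in $G$, then $E(X_1)=E(X_H)$.
\end{prop}

\begin{proof}
The $\lambda$--eigenspace of $X_1$ is a representation of $G$, and
pullback identifies the $\lambda$--eigenspace of $X_H$ with its
$H$--fixed subspace. So one is nonzero if and only if the other is.
\end{proof}

\subsection{Examples}

\begin{defn}
A group of \textbf{tetrahedral type} is a semidirect product
$A=V\rtimes\gen c$, where $V\ne0$ is a finite dimensional vector space
over $\F_2$, and $c\in\GL(V)$ has odd order and fixes no nonzero vector.
\end{defn}

The smallest example is the tetrahedral group
$\Alt(4)=\F_2^2\rtimes\Z/3\Z$.

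\begin{lemma}[Parity]\label{L:parity}
In such a group, for every $v\in V$ and every linear map
$\phi\colon V\to\F_2$ there is an integer $k$ with $\phi(c^kv)=0$.
\end{lemma}

\begin{proof}
Let $q$ be the order of $c$. The vector $v+cv+\dots+c^{q-1}v$ is fixed by
$c$, so it is zero. Hence the $q$ values $\phi(c^kv)$ add up to zero.
Since $q$ is odd, they are not all equal to $1$.
\end{proof}

Fixing $v$ in this lemma gives the examples for eigenvalues. Fixing
$\phi$ gives those for lengths.

\begin{thm}\label{T:ex}
Let $A=V\rtimes\gen c$ be of tetrahedral type.
\begin{itemize}
\item[(i)] $A^n$ has a rich subgroup of order $2^n$.
\item[(ii)] $A^n\times A^n$ has subgroups $K<H$ with $[H:K]=2^n$ which
satisfy the hypotheses of Proposition~\ref{P:L}.
\end{itemize}
\end{thm}

\begin{proof}
(i). Choose $v\ne0$ in $V$ and let $H=\gen v^n$. In a nonzero
representation of $A^n$ the finite abelian group $V^n$ has a common
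eigenvector $u$, so
\[ (x_1,\dots,x_n)\cdot u=(-1)^{\phi_1(x_1)+\dots+\phi_n(x_n)}\,u \]
for some linear maps $\phi_i\colon V\to\F_2$. Choose $k_i$ with
$\phi_i(c^{k_i}v)=0$. Then $u$ is fixed by
$\gen{c^{k_1}v}\times\dots\times\gen{c^{k_n}v}$. This group is conjugate
to $H$, so $H$ fixes a translate of $u$.

(ii). Choose $\phi\ne0$, let $W=\ker\phi$, and put
\[ H=\{(x,x): x\in V^n\},\qquad K=\{(x,x): x\in W^n\}. \]
Given $x\in V^n$, Lemma~\ref{L:parity} applied in each coordinate yields
$a\in\gen c^n$ conjugating $x$ into $W^n$. Then $(a,a)$ conjugates $(x,x)$
into $K$. If $x\neq0$, conjugation by $((c,\dots,c),1)$ changes the first
entry of $(x,x)$ but not the second, and so moves $(x,x)$ out of $H$. Thus
$H$ contains no nontrivial normal subgroup.
\end{proof}

\section{Proofs of the main theorems}\label{S:main}

What remains is to find powers of groups of tetrahedral type as covering
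groups. The next theorem, proved in \S~\ref{S:quot}, does this.

\begin{thm}\label{T:quot}
Let $\Gamma<\GL(d;\C)$, $d\ge2$, be a finitely generated group preserving
a nondegenerate bilinear form, and suppose that all its finite index
subgroups act irreducibly on $\C^d$. Then for every $n$ some finite index
subgroup of $\Gamma$ surjects onto $A^n$, for some group $A$ of
tetrahedral type.
\end{thm}

\begin{proof}[Proof of Theorems \ref{T:E} and \ref{T:L}]
The group $\pi_1(M)$ is a finitely generated lattice in $\Ort(m,1)$, and
each of its finite index subgroups meets $\SO_0(m,1)$ in a lattice.
Borel's density theorem \cite{Bo} says that a lattice in a connected
semisimple Lie group without compact factors acts irreducibly in every
irreducible finite dimensional representation of that group. Since
$\SO_0(m,1)$ is irreducible on $\C^{m+1}$, Theorem~\ref{T:quot} applies.
It gives a finite cover $X$ of $M$ whose fundamental group surjects onto
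$A^n\times A^n$, and so also onto $A^n$.

For Theorem~\ref{T:E} take $X_1\to X_H$ with $H<A^n$ as in
Theorem~\ref{T:ex}(i), and apply Proposition~\ref{P:E}. For
Theorem~\ref{T:L} take $X_K\to X_H$ with $K<H$ as in
Theorem~\ref{T:ex}(ii), and apply Proposition~\ref{P:L}. Both covers have
degree $2^n$, and both propositions hold for every metric.
\end{proof}

\section{Proof of Theorem \ref{T:quot}}\label{S:quot}

We use three lemmas. The first provides reductions of $\Gamma$ of even
order, the second selects primes at which these are nearly independent,
and the third extracts a group of tetrahedral type from each.

\begin{lemma}\label{L:even}
Let $\Gamma$ be as in Theorem~\ref{T:quot}. There is an integer $e\ge1$
with the following property. For every finite index subgroup
$\Lambda<\Gamma$ and all but finitely many primes $p$, some homomorphism
$\Gamma\to\GL(d;\F_{p^e})$ maps $\Lambda$ onto a group of even order.
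\end{lemma}

\begin{proof}
We have $\Gamma<\GL(d;R)$ for a finitely generated ring $R\subset\C$. A
maximal algebraically independent subset of its generators, possibly
empty, generates a polynomial ring $P$ over $\Z$. Every element of $R$ is
a root of a nonzero polynomial over $P$. Choose one such polynomial for
each generator, let $k$ bound their degrees, and let $h\in P$ be the
product of their leading coefficients. Put $e=k!$.

An irreducible subgroup of $\GL(d;\C)$ spans the full matrix algebra
(Burnside; see \cite[XVII, \S~3]{La}). So $\Lambda$ contains $d^2$
linearly independent matrices, and their entries form a $d^2\times d^2$
determinant $\delta\in R$ which is nonzero. Now $\delta$ is a root of a
polynomial over $P$ with nonzero constant term $b$, and then
$b\in\delta R$. Choose an integer point $z$ with $h(z)b(z)\ne0$, and let
$p$ be any prime not dividing this integer. Evaluation at $z$ gives a ring
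homomorphism $P[1/h]\to\F_p$. It extends to $R[1/h]\to\overline{\F}_p$,
since $R[1/h]$ is integral over $P[1/h]$ \cite[VII, \S~3]{La}. The
generators of $R$ go to elements of degree at most $k$ over $\F_p$, so we
obtain a homomorphism $\Gamma\to\GL(d;\F_{p^e})$. Let $F$ be the image of
$\Lambda$.

As $b$ has nonzero image, so does $\delta$. Hence $F$ spans the matrix
algebra over $\overline{\F}_p$, and its action on
$\overline{\F}_p^{\,d}$ has an irreducible Brauer character $\chi$ of
degree $d>1$. Because of the invariant form, each element of $\Gamma$ has
the same characteristic polynomial as its inverse. The same is then true
in $F$, so $\chi$ is real.

The irreducible Brauer characters of $F$, evaluated on the conjugacy
classes of elements of order prime to $p$, form an invertible square
matrix $T$ \cite[Chapter 15]{Is}. We have $\overline T=\Pi T=T\Pi'$, where
the permutation matrix $\Pi$ takes each character to its complex
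conjugate and $\Pi'$ takes each class to its inverse. So $\Pi$ and $\Pi'$
have equal traces. Since $\Pi$ fixes both $1$ and $\chi$, it follows that
$\Pi'$ fixes a nontrivial class: $xgx^{-1}=g^{-1}$ for some $x,g\in F$
with $g\ne1$. If $|F|$ were odd, $x$ would be a power of $x^2$, which
commutes with $g$. Then $g$ would have order $2$, a contradiction.
\end{proof}

With $d$ and $e$ fixed, the order of $\GL(d;\F_{p^e})$ is $f(p)$, where
\[ f(t)=\prod_{i=0}^{d-1}\bigl(t^{ed}-t^{ei}\bigr)\in\Z[t]. \]

\begin{lemma}\label{L:primes}
There are a positive integer $C$ and primes $p_1<p_2<\cdots$ such that,
for every $j$,
\begin{itemize}
\item[(a)] $\gcd\bigl(f(p_j),\,f(p_1)\cdots f(p_{j-1})\bigr)\le C$,
\item[(b)] the largest power of $2$ dividing $f(p_j)$ is at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an odd prime $\ell$ not dividing $f(2)$, and put $C=f(\ell)$. Suppose
$p_1,\dots,p_{j-1}$ have been chosen, all congruent to $2$ modulo $\ell$.
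Then $D=2^Cf(p_1)\cdots f(p_{j-1})$ is prime to $\ell$. By the Chinese
remainder theorem and Dirichlet's theorem, we can choose an arbitrarily
large prime $p_j$ with
\[ p_j\equiv2\pmod\ell,\qquad p_j\equiv\ell\pmod D. \]
Then $f(p_j)\equiv C\pmod D$, so $\gcd(f(p_j),D)$ divides $C$. This gives
(a), and also (b) because $2^C>C$.
\end{proof}

\begin{lemma}\label{L:frob}
Let $F$ be a finite group whose Sylow $2$--subgroups have order at most
$C$, and whose subgroups of index at most $C$ all have even order. Then a
subgroup of $F$ surjects onto a group $V\rtimes\gen c$ of tetrahedral type
with $|V|\le C$.
\end{lemma}

\begin{proof}
By hypothesis $F$ has no normal $2$--complement, that is, no normal
subgroup of odd order whose index is a power of $2$. Frobenius' theorem
\cite[Theorem 7.4.5]{Go} says that in this case some element $x$ of odd
order normalizes a $2$--subgroup $Q$ without centralizing it. A nontrivial
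automorphism of $Q$ of odd order acts nontrivially on the Frattini
quotient $Q/\Phi(Q)$, which is a vector space over $\F_2$
\cite[Theorem 5.1.4]{Go}. By Maschke's theorem, this space has an
irreducible $\gen x$--quotient $V$ on which $x$ acts as some $c\ne1$. By
irreducibility $c$ fixes no nonzero vector. The subgroup $Q\rtimes\gen x$
of $F$ surjects onto $V\rtimes\gen c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quot}]
Take $e$ from Lemma~\ref{L:even}, and then $C$ and the $p_j$ from
Lemma~\ref{L:primes}. Up to isomorphism there are finitely many groups of
tetrahedral type with $|V|\le C$. Choose $s$ so large that any list of $s$
of them contains $n$ isomorphic ones. Let $\Lambda$ be the intersection of
all subgroups of $\Gamma$ of index at most $C^{s+1}$. It has finite index
because $\Gamma$ is finitely generated.

Discard the finitely many $p_j$ excluded by Lemma~\ref{L:even} for
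$\Lambda$ and renumber; this preserves (a) and (b). We obtain surjections
$r_j\colon\Gamma\to G_j$, $1\le j\le s$, with $|G_j|$ dividing $f(p_j)$
and $|r_j(\Lambda)|$ even. By the choice of $\Lambda$,
\begin{equation}\label{eq:even}
\text{every subgroup of $G_j$ of index at most $C^{s+1}$ has even order.}
\end{equation}

Let $G$ be the image of $\Gamma$ in $G_1\times\dots\times G_s$, and put
$\Gamma_j=\bigcap_{i<j}\ker r_i$, with $\Gamma_1=\Gamma$. The index
$[G_j:r_j(\Gamma_j)]$ divides $f(p_j)$. It also divides
$[\Gamma:\Gamma_j]$, which divides $f(p_1)\cdots f(p_{j-1})$. By (a) it is
at most $C$. Therefore
\[ |G|=\prod_{j=1}^s[\Gamma_j:\Gamma_{j+1}]=\prod_{j=1}^s|r_j(\Gamma_j)|
   \ge C^{-s}\,|G_1\times\dots\times G_s|. \]
Regarding $G_j$ as a subgroup of the product, we see that $F_j=G\cap G_j$
has index at most $C^s$ in $G_j$. By \eqref{eq:even} and (b),
Lemma~\ref{L:frob} applies to each $F_j$. For at least $n$ values of $j$
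it yields the same group $A$. Since $G$ contains
$F_1\times\dots\times F_s$, some subgroup of $G$ surjects onto $A^n$. Its
preimage in $\Gamma$ is the required subgroup.
\end{proof}

\section{Locally symmetric manifolds and linear groups}

Hyperbolic geometry entered only in checking the hypotheses of
Theorem~\ref{T:quot}, and these are easy to arrange in general.

\begin{thm}\label{T:lin}
Let $M$ be a connected manifold whose fundamental group is finitely
generated and has a finite dimensional complex representation whose image
is not virtually solvable. Then $M$ has covers $M_n\to N_n$ of degree
$2^n$ as in Theorem~\ref{T:E}, and also as in Theorem~\ref{T:L}.
\end{thm}

\begin{proof}
The identity component of the Zariski closure of the image is not
solvable, so it has a simple adjoint quotient $\mathbf S$. A finite index
subgroup of $\pi_1(M)$ maps onto a Zariski dense subgroup $\Gamma$ of
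$\mathbf S$. As $\mathbf S$ is connected, all finite index subgroups of
$\Gamma$ are dense. The adjoint representation of $\mathbf S$ is
irreducible and preserves the Killing form, so Theorem~\ref{T:quot}
applies to $\Gamma$. Now argue as in \S~\ref{S:main}.
\end{proof}

In particular this covers all finite volume locally symmetric manifolds
of noncompact type. For primitive lengths in higher rank, the method of
\cite[\S~5.2]{LMNR} was obstructed by a condition on maximal cyclic
subgroups. With primitivity defined as in the introduction,
Proposition~\ref{P:L} needs no such condition.

\section{Final remarks}

\subsection{The meaning of ``primitive''}

One may instead call a closed geodesic primitive when its class in the
fundamental group is not a proper power, as is done in the proof of
\cite[Theorem 2.3]{LMNR}. The two notions agree for hyperbolic metrics but
can differ for others. Theorem~\ref{T:L} holds with either one.

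To see this, first replace $M$ by a finite cover all of whose cusps, if
any, have torus cross-sections (see \cite{MRS}). Each nontrivial class in
$\pi_1(X)$ then lies in a unique maximal cyclic subgroup $\gen\alpha$,
which contains all its roots. Write the class as $\alpha^j$ with $j\ge1$.
Its lift at a point of $G/H$ is closed and not a proper power exactly when
that point lies in a cycle of $\rho(\alpha)$ of length $j$. So the
equality of the sets of cycle lengths proved in Proposition~\ref{P:L}
again suffices.

\subsection{Both equivalences at once}

In \cite{LMNR}, one pair of covers is given both properties in two
situations: under hypotheses that include $\pi_1(M)$ being \textbf{large}
(a finite index subgroup surjects onto a nonabelian free group), and for
hyperbolic manifolds of dimension other than $3$, $4$ and $5$. Direct
products recover this and remove the restriction on the dimension. Here,
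and only here, we use strong approximation.

\begin{prop}
If $\pi_1(M)$ is large, or $M$ is as in Theorem~\ref{T:lin}, then for
every $n$ there are finite covers $M_n\to N_n\to M$, the first of degree
$2^n$, with $E(M_n)=E(N_n)$ and $L_p(M_n)=L_p(N_n)$ for every metric on
$M$.
\end{prop}

\begin{proof}
Let $p\ge41$ be prime. The simple group $\PSL(2;\F_p)$ contains a Klein
four-group $H_p$; let $K_p<H_p$ have order $2$. The involutions $t$ of
$\PSL(2;\F_p)$ are all conjugate, with centralizers of order $p\pm1$, and
its nontrivial irreducible characters $\chi$ have degree at least
$(p-1)/2$. Column orthogonality gives $|\chi(t)|\le\sqrt{p+1}$, so the
$H_p$--fixed subspace has dimension $(\chi(1)+3\chi(t))/4>0$. Thus $H_p$
is rich. Irreducible representations of a product are tensor products, so
for primes $p_1,\dots,p_n\ge41$ the subgroups $K=\prod K_{p_i}$ and
$H=\prod H_{p_i}$ are rich in $G=\prod\PSL(2;\F_{p_i})$. They also satisfy
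the hypotheses of Proposition~\ref{P:L}. It therefore suffices to map a
finite index subgroup of $\pi_1(M)$ onto such a group $G$.

A large group has finite index subgroups surjecting onto any given finite
group. In the other case we use strong approximation in the form of
\cite[Theorem 1.1 and the paragraph after it]{Ni}. For a finitely
generated complex linear group that is not virtually solvable, it provides
a simply connected $\Q$--simple group $\mathbf G$ and a finite index
subgroup which surjects onto $\prod\mathbf G(\F_{p_i})$ for any distinct,
sufficiently large primes $p_i$. For large $p$ the group $\mathbf G$ is
semisimple and quasi-split over $\F_p$, so $\mathbf G(\F_p)$ contains
$\SL(2;\F_p)$ or $\PSL(2;\F_p)$. Take the preimage of the product of these
subgroups.
\end{proof}

\end{document}
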